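\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\FPP}{FPP}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\AGL}{AGL}

\begin{document}
\title[Hausdorff dimension and fixed-point proportion]{The Hausdorff dimension of groups with positive fixed-point proportion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a level-transitive group of automorphisms of the rooted $d$-ary tree. Jones conjectured, for $d=2$, that if $G$ has positive Hausdorff dimension then its fixed-point proportion is zero. Boston found a counterexample, and many more are now known. We show that the conclusion does hold once the dimension passes a threshold smaller than $1$. For $d=2$ the threshold is exactly $1/2$, and we determine it for every prime $d$. For general $d$ it has order $(\log p)/(p\log d)$, where $p$ is the least prime factor of $d$, and its maximum over all $d$ is $\log 3/\log 6$. No self-similarity is assumed, so the results apply to the Galois group of the iterates of any stable polynomial over a number field.
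\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$, let $T$ be the complete rooted $d$-ary tree, and let $T_n$ be the set of vertices at distance $n$ from the root. For a closed subgroup $G$ of $\Aut(T)$, write $G_n$ for the image of $G$ in $\Sym(T_n)$. We call $G$ \emph{level-transitive} if every $G_n$ is transitive. The \emph{fixed-point proportion} of $G$ is
\[
\FPP(G)=\lim_{n\to\infty}\frac{\#\{g\in G_n : \text{$g$ fixes a vertex of $T_n$}\}}{|G_n|}.
\]
It equals the Haar measure of the set of elements of $G$ that fix an end of $T$. When $G$ is the Galois group of the iterates of a polynomial, $\FPP(G)$ bounds the density of the primes that divide an orbit, an observation that goes back to Odoni \cite{odoni}. The usual measure of the size of $G$ is its \emph{Hausdorff dimension} \cite{AV, BS},
\[
\dim G=\liminf_{n\to\infty}\frac{\log |G_n|}{\log|\Aut(T)_n|},
\qquad |\Aut(T)_n|=(d!)^{(d^n-1)/(d-1)}.
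\]

The full group $\Aut(T)$ has fixed-point proportion zero, and one expects the same of subgroups that are large enough. Jones conjectured that on the binary tree every level-transitive group of positive dimension has fixed-point proportion zero. Boston \cite{boston} disproved this; see \cite[Section 1]{radi} for the history. Radi \cite{radi, radi2} then gave counterexamples on trees of higher degree. For further work on the relation between the two invariants, see \cite{FA, indep}. These examples raise the question of whether any lower bound on the dimension forces $\FPP(G)=0$, and if so which. In other words, one would like to know
\[
\delta(d)=\sup\{\dim G : \text{$G\leq \Aut(T)$ is level-transitive and $\FPP(G)>0$}\}.
\]
We know of no earlier proof that $\delta(d)<1$ for any $d$. Our main result is the following.

\begin{theorem}\label{main}
Let $d\geq 2$.
\begin{itemize}
\item[(1)] We have $\delta(2)=1/2$, and for every odd prime $p$,
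\[
\delta(p)=\frac{\log\left(p(p-1)/2\right)}{\log p!}.
\]
In each of these cases the supremum is attained.
\item[(2)] If $p$ is the least prime factor of $d$, then
\[
\frac12\cdot\frac{\log p}{p\log d}\;\leq\;\delta(d)\;\leq\;8\cdot\frac{\log p}{p\log d}.
\]
\item[(3)] We have $\delta(d)\leq \log 3/\log 6=0.6131\ldots$, with equality only for $d=3$.
\end{itemize}
\end{theorem}

In particular, in every degree a level-transitive group of dimension $1$ has fixed-point proportion zero. Transitivity cannot be omitted, since the stabilizer of an end has dimension $1$. The extreme value in part (3) is attained by a Galois group: for $f(z)=z^3+1$, the group attached to the polynomials $f^n(z)-t$ over $\mathbb{Q}(t)$ has dimension $\log 3/\log 6$ and fixed-point proportion $1/2$ \cite[Theorem E]{radi}.

Part (1) does not depend on the classification of finite simple groups. Parts (2) and (3) do, through bounds on the orders of primitive groups. For composite $d$ we determine $\delta(d)$ only up to the constant factor in part (2).

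Much of the literature concerns subgroups of the group $W_p$ of automorphisms of the $p$-ary tree that act at every vertex by a power of a fixed $p$-cycle. Here one measures dimension relative to $W_p$, that is, by $\dim_pG=(\log p!/\log p)\dim G$.

\begin{theorem}\label{prop}
Let $p$ be prime, and let $G\leq W_p$ be closed and level-transitive. If $\dim_pG>1/p$, then $\FPP(G)=0$. There is such a group with $\dim_pG=1/p$ and $\FPP(G)>0$.
\end{theorem}

The known criteria for $\FPP(G)=0$ require structural information about $G$. They cover iterated wreath products \cite{odoni, AV} and various classes of self-similar groups \cite{BJKL, FR1, FR2}. The Galois group of the iterates of a polynomial over a number field need not be self-similar. In that setting the standard method is due to Jones \cite{galmart, quaddiv}, and was carried over to $z^d+c$ by Hamblen, Jones, and Madhu \cite{HJM}. One shows that the number of fixed vertices in $T_n$ is eventually a martingale, and that the kernel of $G_{n+1}\to G_n$ is as large as possible for infinitely many $n$. Theorem \ref{main} allows both steps to be replaced by an estimate for a field degree.

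\begin{corollary}\label{arith}
Let $K$ be a number field, and let $f\in K[z]$ have degree $d\geq 2$. Suppose that every iterate $f^n$ is irreducible over $K$, and that the splitting fields $K_n$ of the $f^n$ satisfy
\[
\liminf_{n\to\infty}\frac{\log [K_n:K]}{\log|\Aut(T)_n|}>\delta(d).
\]
Then for every $a_0\in K$, the primes of $K$ that divide some non-zero $f^j(a_0)$ have natural density zero.
\end{corollary}

For a quadratic polynomial with irreducible iterates, it is thus enough that $\log_2[K_n:K]\geq (1/2+\epsilon)2^n$ for some $\epsilon>0$ and all large $n$.

The proof of Theorem \ref{main} also gives criteria that involve only one vertex on each level.

\begin{theorem}\label{local}
Let $G\leq\Aut(T)$ be closed and level-transitive. Let $\Gamma_n$ be the group that the kernel of $G_{n+1}\to G_n$ induces on the children of a vertex of $T_n$. Suppose that one of the following holds:
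\begin{itemize}
\item[(1)] $d\geq 3$, and $\Gamma_n$ is transitive for all large $n$ and $2$-transitive for infinitely many $n$; or
\item[(2)] $d\geq 5$, $d\neq 6$, and $\Gamma_n$ contains $A_d$ for infinitely many $n$.
\end{itemize}
Then $\FPP(G)=0$.
\end{theorem}

The argument runs as follows. In Section \ref{process} we refine the levels of $T$ into a tower of primitive steps and assume $\FPP(G)>0$. If all but finitely many steps have non-trivial kernel, then martingale convergence shows that each late kernel has a coset on which the number of fixed points is a positive constant. In Section \ref{kernels} we compute the second moment on such a coset. For a binary step, it forces the vertices to fall into classes of size at least two on which the kernel acts diagonally, and this is the source of the constant $1/2$. For a step of larger degree, it prevents the kernel from being $2$-transitive on a fiber. We also bound the kernels without any martingale hypothesis, which is needed when $d$ is composite. Section \ref{examples} contains the groups that give the lower bounds. We prove the theorems in Section \ref{proofs} and Corollary \ref{arith} in Section \ref{poly}.

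\section{Towers and the Fixed-Point Process}\label{process}

In this section and the next, $G$ is a closed level-transitive subgroup of $\Aut(T)$, and $\mu$ is its Haar probability measure.

By a \emph{tower} for $G$ we mean a sequence of finite transitive $G$-sets and equivariant maps
\[
T_0=X_0\leftarrow X_1\leftarrow X_2\leftarrow\cdots,
\]
none of them bijective, that contains $T_0\leftarrow T_1\leftarrow\cdots$ as a subsequence. We refer to $X_{k+1}\to X_k$ as \emph{step $k$}. Its fibers $B_x$, for $x\in X_k$, have a common size $m_k$, which divides $d$. We call $m_k$ the degree of the step.

Let $Q_k$ be the image of $G$ in $\Sym(X_k)$, and let $N_k$ be the kernel of $Q_{k+1}\to Q_k$. Denote by $L_k$ the group induced on $B_x$ by the stabilizer of $x$ in $G$, and by $\Gamma_k$ the group induced on $B_x$ by $N_k$. Up to permutation isomorphism neither depends on $x$. Clearly $\Gamma_k$ is normal in $L_k$, and
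\begin{equation}\label{trivialbound}
|N_k|\leq|\Gamma_k|^{|X_k|}.
\end{equation}

A tower is \emph{primitive} if every $L_k$ is primitive. To obtain one, take the stabilizers of the vertices along an end of $T$, and refine this chain of subgroups until each is maximal in the one before. In a primitive tower, $\Gamma_k$ is transitive whenever $N_k\neq 1$.

Let $Y_k(g)$ be the number of fixed points of $g$ on $X_k$. By transitivity $Y_k$ has mean $1$. The numbers $\mu(Y_k>0)$ decrease to $\FPP(G)$. If $g\in Q_{k+1}$ fixes $x\in X_k$, we write $\fix_x(g)$ for the number of its fixed points in $B_x$. Thus, if $F$ is the set of fixed points of $g$ in $X_k$, then
\begin{equation}\label{sum}
Y_{k+1}(gh)=\sum_{x\in F}\fix_x(gh)\qquad\text{for all $h\in N_k$.}
\end{equation}

We compute averages by means of the coset form of the orbit-counting lemma. Its application to the action on pairs is familiar from the theory of exceptional covers \cite{FGS}.

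\begin{lemma}\label{coset}
Let a finite group $Q$ act on a finite set $\Omega$, let $M$ be a normal subgroup of $Q$, and let $g\in Q$. The average over $h\in M$ of the number of fixed points of $gh$ equals the number of $M$-orbits that $g$ maps to themselves.
\end{lemma}

\begin{proof}
Let $\omega$ lie in the $M$-orbit $O$. The proportion of $h\in M$ with $h\omega=g^{-1}\omega$ is $1/|O|$ if $gO=O$, and is $0$ otherwise. Now sum over $\omega$.
\end{proof}

\begin{definition}
Step $k$ is \emph{balanced} if there is $g\in Q_{k+1}$ such that
\[
Y_{k+1}(gh)=Y_k(g)>0\qquad\text{for all $h\in N_k$.}
\]
Step $k$ is \emph{deranging} if every coset of $N_k$ in $Q_{k+1}$ contains an element with no fixed point on $X_{k+1}$.
\end{definition}

The martingale in the next proof was introduced by Jones \cite{galmart, quaddiv}; see also \cite[Theorem 5.7]{BJKL}.

\begin{lemma}\label{late}
Suppose that $\FPP(G)>0$, and fix a tower for $G$.
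\begin{itemize}
\item[(1)] Only finitely many steps are deranging.
\item[(2)] If $\Gamma_k$ is transitive for all large $k$, then all but finitely many steps are balanced.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\epsilon=\FPP(G)$, and choose an integer $r\geq 2/\epsilon$. Since $Y_k$ has mean $1$, we have $\mu(Y_k>r)\leq\epsilon/2$. Hence
\[
\mu(0<Y_k\leq r)\geq\epsilon/2\qquad\text{for all $k$.}
\]
Let $g\in Q_{k+1}$ satisfy $0<Y_k(g)\leq r$. By \eqref{sum}, the value of $Y_{k+1}(gh)$ depends only on the image of $h$ under the restriction homomorphism $N_k\to\prod_{x\in F}\Sym(B_x)$. The target has order at most $(d!)^r$. So any value that $Y_{k+1}$ takes on $gN_k$ is taken on a proportion at least $(d!)^{-r}$ of that coset. Put $\eta=(\epsilon/2)(d!)^{-r}$.

If step $k$ is deranging, it follows that
\[
\mu(Y_k>0)-\mu(Y_{k+1}>0)\geq\eta.
\]
This can happen for at most $1/\eta$ values of $k$, proving (1).

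Now let $\Gamma_k$ be transitive for $k\geq k_0$. For such $k$ the orbits of $N_k$ on $X_{k+1}$ are the fibers $B_x$. By Lemma \ref{coset}, the average of $Y_{k+1}$ over $gN_k$ is then $Y_k(g)$. Thus $(Y_k)_{k\geq k_0}$ is a non-negative martingale for the filtration given by the maps $G\to Q_k$. It converges almost surely, and it is integer-valued, so $\mu(Y_{k+1}\neq Y_k)\to 0$. On the other hand, if step $k$ is not balanced, then the first paragraph gives $\mu(Y_{k+1}\neq Y_k)\geq\eta$. This proves (2).
\end{proof}

\section{Results on the Kernels}\label{kernels}

We first consider a single step $k$ of a tower. Let $g\in Q_{k+1}$, and let $F$ be its set of fixed points in $X_k$. Let $M\leq N_k$ be normal in $Q_{k+1}$. For $x,y\in F$, denote by $c_M(x,y)$ the number of $M$-orbits on $B_x\times B_y$ that are stable under $g$. Lemma \ref{coset}, applied to $\langle g,M\rangle$, gives
\begin{equation}\label{pairs}
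\frac{1}{|M|}\sum_{h\in M}\fix_x(gh)\fix_y(gh)=c_M(x,y).
\end{equation}
In particular, if $g$ is as in the definition of a balanced step, then squaring \eqref{sum} and averaging gives
\begin{equation}\label{moment}
\sum_{x,y\in F}c_{N_k}(x,y)=|F|^2>0.
\end{equation}

\begin{lemma}\label{cyclic}
Suppose that $L_k$ has prime order $p$. If step $k$ is balanced, then $|N_k|\leq p^{|X_k|/p}$.
\end{lemma}

\begin{proof}
We may assume that $N_k\neq 1$, so that $\Gamma_k=L_k$. For each $x\in X_k$, the kernel of the action of $N_k$ on $B_x$ has index $p$. Write $x\sim y$ if these kernels agree for $x$ and $y$. This relation is $G$-invariant, so its classes have a common size $s$. An element of $N_k$ is determined by its action on one fiber from each class, whence $|N_k|\leq p^{|X_k|/s}$.

Take $g$ satisfying \eqref{moment}, and let $x,y\in F$. If $x\not\sim y$, then $N_k$ induces a group of order $p^2$ on $B_x\times B_y$. This group is transitive, so $c_{N_k}(x,y)=1$. On $B_x\times B_x$ the group $N_k$ has $p$ orbits. All are stable under $g$, because $g$ acts on $B_x$ as an element of $L_k=\Gamma_k$. Therefore
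\[
|F|^2=\sum_{x\in F}\sum_{y\in F}c_{N_k}(x,y)\geq |F|\,(p+|F|-s),
\]
and so $s\geq p$.
\end{proof}

\begin{lemma}\label{design}
Suppose that $m_k\geq 3$ and that $M$ is $2$-transitive on each fiber. Then for all $x,y\in F$, the group $M$ has at most two orbits on $B_x\times B_y$, and each is stable under $g$.
\end{lemma}

\begin{proof}
Write $m=m_k$. The permutation characters of $M$ on $B_x$ and $B_y$ are $1+\psi_x$ and $1+\psi_y$, with $\psi_x$ and $\psi_y$ irreducible and non-trivial. The number of orbits is $1+\langle\psi_x,\psi_y\rangle\leq 2$.

Suppose that there are two orbits and that $g$ interchanges them. Then each has size $m^2/2$. View one of them as a bipartite graph on $B_x$ and $B_y$. By transitivity, every point of $B_y$ has $m/2$ neighbors. By $2$-transitivity, any two distinct points of $B_x$ have the same number $\lambda$ of common neighbors. Counting ordered pairs of distinct points of $B_x$ together with a common neighbor, we get
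\[
\lambda m(m-1)=m\cdot\frac m2\left(\frac m2-1\right).
\]
Thus $4\lambda(m-1)=(m-1)^2-1$. So $m-1$ divides $1$, contrary to $m\geq 3$.
\end{proof}

\begin{corollary}\label{twotrans}
If $m_k\geq 3$ and $\Gamma_k$ is $2$-transitive, then step $k$ is not balanced.
\end{corollary}

\begin{proof}
By Lemma \ref{design}, $c_{N_k}(x,y)\geq 1$ for all $x,y\in F$, and $c_{N_k}(x,x)=2$. This is incompatible with \eqref{moment}.
\end{proof}

We recall Burnside's theorem: a transitive group of prime degree $p$ is either $2$-transitive or a proper subgroup of $\AGL_1(p)$. We also recall that a solvable transitive group of degree $p$ lies in $\AGL_1(p)$. See \cite[Section 3.5]{DM} for both facts.

\begin{lemma}\label{simple}
Put $m=m_k$. Suppose that $m\geq 5$ and $\Gamma_k$ contains $A_m$, or that $m$ is prime and $\Gamma_k$ is transitive and not solvable. Then either step $k$ is deranging, or $m=6$ and $|N_k|\leq 720^{|X_k|/2}$.
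\end{lemma}

\begin{proof}
The group $\Gamma_k$ has a non-abelian simple normal subgroup $S$ that is $2$-transitive and has solvable quotient. This is clear in the first case. In the second, let $S$ be a minimal normal subgroup of $\Gamma_k$. It is transitive, so $m$ divides $|S|$ exactly once, and hence $S$ is simple. The normalizer of a Sylow $m$-subgroup of $S$ lies in $\AGL_1(m)$, so $\Gamma_k/S$ is solvable by the Frattini argument. Thus $S$ is non-abelian, and it is $2$-transitive by Burnside's theorem.

Let $M$ be the last term of the derived series of $N_k$. It is normal in $Q_{k+1}$ and induces a copy of $S$ on each fiber $B_x$, with kernel $M_x$, say. Write $x\sim y$ if $M_x=M_y$. The classes of this relation have a common size $s$. Distinct normal subgroups with non-abelian simple quotients are independent, so
\begin{equation}\label{onto}
M\longrightarrow\prod_{x\in X_k/\sim}M/M_x\quad\text{is surjective.}
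\end{equation}

Suppose first that $m=6$ and $s\geq 2$. Let $h\in N_k$ act trivially on $B_x$, and let $y\sim x$. Then $[h,M]\leq M_x=M_y$. So on $B_y$ the element $h$ centralizes $A_6$, and hence acts trivially. It follows that $|N_k|\leq 720^{|X_k|/s}$, as required.

In the remaining cases we claim that $M$ is intransitive on $B_x\times B_y$ whenever $x\sim y$. This is clear if $x=y$, which covers the case $s=1$. In general $M$ acts on $B_x\times B_y$ through $S$. If $m$ is prime, the claim holds because $m^2$ does not divide $|S|$. If $S=A_m$ with $m\neq 6$, it holds because every automorphism of $A_m$ is induced by $S_m$, so that $B_x$ and $B_y$ are isomorphic $M$-sets.

Now let $g\in Q_{k+1}$, and let $x,y\in F$ with $x\sim y$. By the claim and Lemma \ref{design},
\[
c_M(x,x)=c_M(x,y)=c_M(y,y)=2.
\]
By \eqref{pairs}, the average of $(\fix_x(gh)-\fix_y(gh))^2$ over $h\in M$ is zero. Hence $\fix_x(gh)=\fix_y(gh)$ for all $h\in M$. Moreover $\fix_x(gh)$ is a non-negative integer with mean $1$ and mean square $2$, so it vanishes for some $h\in M$. It depends only on the class of $h$ in $M/M_x$. By \eqref{onto}, a single $h\in M$ therefore satisfies $\fix_x(gh)=0$ for all $x\in F$. Thus step $k$ is deranging.
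\end{proof}

Define $a(m)=m(m-1)$ for prime $m$, and $a(4)=24$. For composite $m\geq 6$, let $a(m)$ be the largest order of a primitive group of degree $m$ that does not contain $A_m$, or $1$ if there is no such group. The tables of primitive groups (see \cite[Appendix B]{DM}) give
\[
a(6)=120,\quad a(8)=1344,\quad a(9)=1512,\quad a(10)=1440.
\]

\begin{theorem}\label{kernelbound}
Suppose that $\FPP(G)>0$, and fix a primitive tower for $G$. Then $|N_k|\leq a(m_k)^{|X_k|}$ for all large $k$.
\end{theorem}

\begin{proof}
By Lemma \ref{late}(1), we may assume that step $k$ is not deranging. We may also assume that $N_k\neq 1$, so that $\Gamma_k$ is transitive. Write $m=m_k$.

If $m$ is prime, then $\Gamma_k$ is solvable by Lemma \ref{simple}, and so $|\Gamma_k|\leq a(m)$. The same inequality is immediate if $m=4$, or if $m\geq 6$ is composite and $L_k$ does not contain $A_m$. In these cases \eqref{trivialbound} completes the proof. Otherwise $m\geq 6$ and $\Gamma_k$ contains $A_m$, being a non-trivial normal subgroup of $L_k$. Lemma \ref{simple} then gives $m=6$ and $|N_k|\leq 720^{|X_k|/2}\leq a(6)^{|X_k|}$.
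\end{proof}

\section{Groups with Positive Fixed-Point Proportion}\label{examples}

The groups in the next lemma are instances of a general construction of Radi \cite[Theorem C]{radi}.

\begin{lemma}\label{oddex}
Let $d=pe$ be odd, with $p$ prime. There is a closed level-transitive $G\leq\Aut(T)$ with $\FPP(G)\geq 1/2$ and
\[
\dim G=\frac{\log e+e\log\left(p(p-1)/2\right)}{\log d!}.
\]
\end{lemma}

\begin{proof}
Identify $T$ with the tree of words over $\Z/e\Z\times\F_p$. For $\epsilon=\pm1$, let $R_\epsilon$ be the set of permutations of this alphabet of the form
\[
(s,y)\mapsto(\epsilon s+t,\ a_sy+b_s),
\]
where $t\in\Z/e\Z$, each $b_s$ lies in $\F_p$, and each $a_s\in\F_p^*$ has Legendre symbol $\epsilon$. Then $R_1$ is a transitive group of order $e\,(p(p-1)/2)^e$, and it has index two in the group $R_1\cup R_{-1}$. Every element of $R_{-1}$ has a fixed point, since $e$ is odd and $a_s\neq 1$.

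Let $G$ consist of the automorphisms whose local permutations lie either all in $R_1$ or all in $R_{-1}$. Those of the second kind make up half of $G$, and each fixes an end. Finally, $|G_n|=2|R_1|^{(d^n-1)/(d-1)}$ for $n\geq 1$, which gives the dimension.
\end{proof}

For subgroups of $W_p$, and for even $d$, we use maps of $\Z_p$ that are close to affine. The first example on the binary tree with both invariants positive is Boston's \cite{boston}.

Let $\Lambda_p$ be the set of maps $\phi:\Z_p\to\Z_p$ for which there is $\lambda(\phi)\in\Z/p^2\Z$ with $\lambda(\phi)\equiv 1\pmod p$ and
\[
\frac{\phi(u)-\phi(u')}{u-u'}\equiv\lambda(\phi)\pmod{p^2}\qquad\text{for all $u\neq u'$.}
\]
Such a map is an isometry of the compact space $\Z_p$, and hence is bijective. Thus $\Lambda_p$ is a closed group of automorphisms of the $p$-ary tree with levels $\Z/p^n\Z$, and $\lambda$ is a homomorphism. The group $\Lambda_p$ contains the translations, so it is level-transitive. It lies in $W_p$, because $\phi(u+p^nj)\equiv\phi(u)+p^nj\pmod{p^{n+1}}$.

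\begin{lemma}\label{padic}
If $\phi\in\Lambda_p$ satisfies $\lambda(\phi)\neq 1$ and $\phi(0)\in p\Z_p$, then $\phi$ has a fixed point in $\Z_p$. Moreover $\FPP(\Lambda_p)\geq(p-1)/p^2$ and $\dim_p\Lambda_p\geq 1/p$.
\end{lemma}

\begin{proof}
Under the stated conditions, $u\mapsto(\phi(u)-u)/p$ is an isometry from $\Z_p$ to itself. It is therefore surjective, and has a zero. The map $\phi\mapsto(\lambda(\phi),\phi(0)\bmod p)$ is a homomorphism onto a group of order $p^2$, so the conditions define a set of measure $(p-1)/p^2$.

Let $n\geq 1$, and let $c:\Z/p^{n-1}\Z\to\{0,\ldots,p-1\}$ be any function. If $c(u)\neq c(u')$, then $u-u'$ has valuation at most $n-2$. Hence $u\mapsto u+p^nc(u)$ belongs to $\Lambda_p$. These $p^{p^{n-1}}$ maps are trivial on level $n$ and distinct on level $n+1$. The corresponding kernel in $W_p$ has order $p^{p^n}$, and the bound on the dimension follows.
\end{proof}

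\begin{lemma}\label{evenex}
Let $d$ be even. There is a closed level-transitive $G\leq\Aut(T)$ with $\FPP(G)\geq 1/4$ and
\[
\dim G\geq\frac{(d-1)\log 2}{4\log d!}.
\]
\end{lemma}

\begin{proof}
Write $d=2^be$ with $e$ odd, and put $\Z_e=\varprojlim\Z/e^n\Z$. Take $T_n=\Z/2^{bn}\Z\times\Z/e^n\Z$, so that the set of ends is $\Z_2\times\Z_e$. Let $G$ consist of those automorphisms of $T$ that have the form
\[
(u,v)\mapsto(\phi_v(u),\ \epsilon v+t),
\]
where $\epsilon=\pm1$, $t\in\Z_e$, and each $\phi_v$ lies in $\Lambda_2$ and has $\lambda(\phi_v)\equiv\epsilon\pmod 4$. This is a closed subgroup. It contains the translations and the map $(u,v)\mapsto(-u,-v)$.

Let $g\in G$ have $\epsilon=-1$, and let $\tau$ be translation by $(1,0)$. Both $g$ and $\tau g$ preserve the set $v=t/2$. By Lemma \ref{padic}, one of them has a fixed point on it. Hence $\FPP(G)\geq 1/4$.

Let $n\geq 2$. For any function $c:\Z/2^{bn-2}\Z\times\Z/e^n\Z\to\{0,1\}$, the map
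\[
(u,v)\mapsto(u+2^{bn-1}c(u,v),\ v)
\]
is trivial on the levels below $n$ and induces a permutation of every other level. It belongs to $G$, as in the proof of Lemma \ref{padic}. Distinct $c$ give distinct elements of $G_n$, so $|G_n|\geq 2^{d^n/4}$.
\end{proof}

\section{Dimension Bounds and Proofs of the Theorems}\label{proofs}

For a closed level-transitive group $G$, put
\[
w_n=\left(|G_{n+1}|/|G_n|\right)^{1/d^n},
\]
so that $\log|G_n|=\sum_{j<n}d^j\log w_j$. Suppose that the steps of a tower between $T_n$ and $T_{n+1}$ have degrees $\ell_1,\ldots,\ell_t$, in order. If the $i$th of these steps satisfies $|N_k|\leq u_i^{|X_k|}$, then
\begin{equation}\label{weights}
w_n\leq u_1\,u_2^{\ell_1}\,u_3^{\ell_1\ell_2}\cdots u_t^{\ell_1\cdots\ell_{t-1}}.
\end{equation}

\begin{lemma}\label{dim}
Suppose that $w_n\leq w$ for all large $n$, and that $w_n\leq w'$ for infinitely many $n$. Then
\[
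\dim G\leq\frac{(d-1)\log w'+\log w}{d\log d!}.
\]
In particular $\dim G\leq\log w/\log d!$.
\end{lemma}

\begin{proof}
For infinitely many $n$ we have
\[
\log|G_{n+1}|\leq d^n\log w'+\frac{d^n}{d-1}\log w+O(1).
\]
Divide by $\log|\Aut(T)_{n+1}|$. The last assertion is the case $w'=w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prop}]
Let $G\leq W_p$ be level-transitive with $\FPP(G)>0$, and use the tower $X_k=T_k$. Each $L_k$ has order $p$, and $w_n\leq p$. If $N_k=1$ for infinitely many $k$, then Lemma \ref{dim} with $w=p$ and $w'=1$ gives $\dim_pG\leq 1/p$. Otherwise, Lemmas \ref{late}(2) and \ref{cyclic} give $w_n\leq p^{1/p}$ for all large $n$, and again $\dim_pG\leq 1/p$. By Lemma \ref{padic}, equality holds for $\Lambda_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Use the tower $X_k=T_k$. In case (1), combine Lemma \ref{late}(2) with Corollary \ref{twotrans}. In case (2), combine Lemma \ref{late}(1) with Lemma \ref{simple}.
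\end{proof}

For composite degrees we need to bound $a(m)$. Mar\'oti \cite[Corollaries 1.1 and 1.2]{maroti} proved that a primitive group of degree $m$ not containing $A_m$ has order less than $50m^{\sqrt m}$, and less than $2^m$ if $m>24$.

\begin{lemma}\label{abound}
Let $p$ be prime, and let $m\geq 2$ have no prime factor smaller than $p$. Then
\[
\frac{\log a(m)}{m-1}\leq\min\left\{\frac{\log 24}{3},\ \frac{4\log p}{p}\right\}.
\]
\end{lemma}

\begin{proof}
The inequality $a(m)\leq 24^{(m-1)/3}$ is elementary for prime $m$, and follows from Mar\'oti's bound for composite $m>24$. For composite $m\leq 24$ it is read off from the tables. The values for $m\leq 10$ were given above. For $m=12,14,15,16,18,20,21,22,24$ they are, respectively,
\begin{gather*}
95040,\quad 2184,\quad 20160,\quad 322560,\quad 4896,\\
6840,\quad 120960,\quad 887040,\quad 244823040.
\end{gather*}

If $p\leq 7$, then $(\log 24)/3<4(\log p)/p$, and we are done. Let $p\geq 11$, and recall that $(\log s)/s$ is decreasing for $s\geq 3$. If $m$ is prime, then
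\[
\frac{\log a(m)}{m-1}\leq\frac{4\log m}{m}\leq\frac{4\log p}{p}.
\]
If $m$ is composite, then $s=\sqrt m\geq p$, and
\[
\frac{\log a(m)}{m-1}\leq\frac{\log 50+2s\log s}{s^2-1}\leq\frac{3s\log s}{s^2-1}\leq\frac{4\log s}{s}\leq\frac{4\log p}{p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be closed and level-transitive with $\FPP(G)>0$, and fix a primitive tower for $G$.

(1) The case $d=2$ is Theorem \ref{prop}, since $W_2=\Aut(T)$. Let $d=p$ be an odd prime, so that $X_k=T_k$. If $N_k=1$ for infinitely many $k$, then Lemma \ref{dim} with $w=p!$ and $w'=1$ gives $\dim G\leq 1/p$. This is less than the asserted value, since $(p(p-1)/2)^p\geq p^p>p!$.

Otherwise, Lemma \ref{late}(2) and Corollary \ref{twotrans} show that for large $k$ the group $\Gamma_k$ is transitive but not $2$-transitive. By Burnside's theorem it is a proper subgroup of $\AGL_1(p)$. So $w_n\leq p(p-1)/2$ for large $n$, and Lemma \ref{dim} gives the upper bound. Lemma \ref{oddex} with $e=1$ shows that it is attained.

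(2) The lower bound follows from Lemmas \ref{oddex} and \ref{evenex}, together with the inequalities $d!\leq d^{d-1}$ and, for odd $p$, $p(p-1)/2\geq p$.

Let $\theta$ be the minimum in Lemma \ref{abound}. By Theorem \ref{kernelbound}, for large $n$ we may take $\log u_i=\theta(\ell_i-1)$ in \eqref{weights}. Since $\sum_i(\ell_i-1)\ell_1\cdots\ell_{i-1}=d-1$, Lemma \ref{dim} gives
\begin{equation}\label{theta}
\delta(d)\leq\frac{(d-1)\theta}{\log d!}.
\end{equation}
The upper bound now follows from $\theta\leq 4(\log p)/p$ and $d!\geq d^{d/2}$.

(3) The quantity $(\log d!)/(d-1)$ is the mean of $\log 2,\ldots,\log d$, so it increases with $d$. For $d\geq 11$, \eqref{theta} therefore gives
\[
\delta(d)\leq\frac{10\log 24}{3\log 11!}<0.606.
\]
By part (1), $\delta(3)=\log 3/\log 6$, and $\delta(d)\leq 1/2$ for $d=2,5,7$.

For each remaining $d$, apply \eqref{weights} with $u_i=a(\ell_i)$ to all ordered factorizations of $d$. For large $n$ this gives $w_n\leq w$, where
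\[
w=24,\ 120,\ 1344,\ 1512,\ 1440\qquad\text{for}\qquad d=4,\ 6,\ 8,\ 9,\ 10.
\]
Hence $\delta(9)<0.58$ and $\delta(10)<0.49$.

For $d=4,6,8$ put $w'=4,36,576$, respectively. We claim that $w_n\leq w'$ for infinitely many $n$. Suppose first that $N_k=1$ for infinitely many $k$. Then for infinitely many $n$ we may replace one of the $u_i$ by $1$. The largest values of \eqref{weights} that remain are $2^2$, $6^2$ and $24^2$, as claimed.

Otherwise all late steps are balanced, by Lemma \ref{late}(2). Consider such a step, of degree $m$. If $m=2$, then Lemma \ref{cyclic} allows us to take $u_i=\sqrt2$. If $m\in\{3,4,6,8\}$, then $\Gamma_k$ is transitive but not $2$-transitive, and it follows that $\Gamma_k$ is regular. This is clear for $m=3$. For $m=4,6,8$, every primitive group of degree $m$ is $2$-transitive. A point stabilizer in $\Gamma_k$ is thus an intransitive normal subgroup of a transitive group of prime degree $m-1$, and so is trivial. We may therefore take $u_i=m$. With these choices \eqref{weights} is at most $4$, $24$ and $128$ for $d=4$, $6$ and $8$, which proves the claim.

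Lemma \ref{dim} now gives $\delta(4)<0.578$, $\delta(6)<0.576$ and $\delta(8)<0.610$. All of these bounds are less than $\log 3/\log 6$.
\end{proof}

\section{The Case of Iterated Polynomials}\label{poly}

The passage from fixed-point proportions to densities is standard (see \cite{odoni} and \cite[Theorem 2.1]{quaddiv}), and we include it for completeness.

\begin{proof}[Proof of Corollary \ref{arith}]
Let $T_n$ be the set of roots of $f^n$, and join each $\beta\in T_{n+1}$ to $f(\beta)\in T_n$. Each $f^n$ is irreducible, hence separable, so this is a complete rooted $d$-ary tree. The absolute Galois group of $K$ acts on it through a closed level-transitive group $G$ with $G_n=\operatorname{Gal}(K_n/K)$. By hypothesis $\dim G>\delta(d)$, so $\FPP(G)=0$.

Fix $n$. Discard the finitely many primes at which $a_0$ or a coefficient of $f$ is not integral, those that divide the leading coefficient or the discriminant of $f^n$, and those that divide a non-zero $f^j(a_0)$ with $j<n$. Let $\mathfrak q$ be a remaining prime that divides a non-zero $f^j(a_0)$. Then $j\geq n$, and $f^{j-n}(a_0)$ is a root of $f^n$ modulo $\mathfrak q$. Hence a Frobenius element at $\mathfrak q$ fixes a point of $T_n$. By the Chebotarev density theorem, the upper density of the primes in question is at most the proportion of elements of $G_n$ with a fixed point. This tends to $\FPP(G)=0$ as $n\to\infty$.
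\end{proof}

\end{document}
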